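\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{Def}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\titre}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\mZ}{\mathcal{Z}}

\title{Mobiles for catalytic equations of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A catalytic equation of order $k$ expresses a series $F(u)$ as a polynomial in $u$, in $F$, and in the first $k$ divided differences of $F$. These are the equations produced by Tutte's method for counting planar maps. We present, for every $k$, a ``master bijection'' from their derivation trees to \emph{mobiles}, which are trees carrying a flow subject to local conditions. It requires a linear condition on the monomials of the equation. This condition covers order one, the case solved by Duchi and Schaeffer, as well as Tutte's equation for maps with bounded face degrees.

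For an arbitrary positive equation, we deduce that the derivation trees with a marked node are context-free once the unmarked subtrees of excess less than $3k$ are treated as atoms. Such a proviso cannot be avoided: we give an equation of order two whose derivation trees, with or without a marked node, are not equinumerous with any context-free family.

A key ingredient is an explicit polynomial in $2k$ variables which lists the possible vertices of a mobile. Its critical point solves the equation even when the linear condition fails.
\end{abstract}

\maketitle

\section{Introduction}

There are two main combinatorial ways of counting a class of planar maps. In Tutte's method one deletes the root-edge and obtains, in many cases, an equation
\begin{equation}\label{eq:cat}
F=P(F,\Delta F,\ldots,\Delta^kF,u),\qquad\text{where }\ \Delta F=\frac{F(u)-F(0)}{u},
\end{equation}
and where $P$ is a polynomial whose coefficients record the size. This is a \emph{catalytic equation of order $k$}. It is \emph{positive} if $P$ has nonnegative coefficients. Bousquet-M\'elou and Jehanne \cite{BMJ} proved that its solution is always algebraic. In the bijective method, developed from Schaeffer's thesis \cite{Sc98}, one encodes the maps by trees obeying local rules. The counting then reduces to a context-free grammar.

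Bernardi and Fusy \cite{BF1} pointed out that the second method is less systematic than the first, because the trees have to be guessed. Their master bijection reduces the task to finding a canonical orientation. This idea and its relatives \cite{BF2,AP,BG} now account for a large part of the known bijections. They all use the geometry of the maps, and leave open whether \emph{the equation alone} determines a family of trees. More broadly, Bousquet-M\'elou \cite{BM} asked whether an algebraic generating function always reflects a tree structure. One has to allow a mark on the objects, since the exponent $n^{-5/2}$ of rooted maps never occurs for a grammar \cite{BD}.

Duchi and Schaeffer \cite{DS} gave a positive answer for $k=1$, by a construction called rewiring. Order one covers triangulations and quadrangulations, but Tutte's equation for pentagulations already has higher order. In this article we treat all orders. Our results are the following.

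\begin{enumerate}
\item We define a master bijection between trees whose subtrees obey a nonnegativity constraint and mobiles, both with a marked node (Theorem~\ref{thm:master}). It applies under a linear condition called \emph{admissibility}. In particular, the derivation trees of excess $0$ of any positive equation
\begin{equation}\label{eq:tuttetype}
F=A(u)+B(u)F+N(u)F^2+\sum_{i=1}^k b_i\,\Delta^iF
\end{equation}
become context-free when a node is marked.
\item For \emph{every} positive equation \eqref{eq:cat}, the derivation trees of excess less than $3k$ with a marked node are context-free over the unmarked ones (Theorem~\ref{thm:all}).
\item Without any admissibility assumption, the trees are counted by the critical value of an explicit polynomial in $2k$ variables (Theorem~\ref{thm:critical}). This extends to all orders the parametrization known for $k=1$ \cite{Sc23,DS}. It also gives a short proof of the theorem of \cite{BMJ}, over any field.
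\item The theorem of Duchi and Schaeffer is false for $k=2$. For the equation
\begin{equation}\label{eq:bad}
F=t\,\bigl(u^3+u^5+(\Delta^2F)^2\bigr),
\end{equation}
the series $t\frac{d}{dt}F(0)$ does not count any context-free family (Theorem~\ref{thm:no}).
\end{enumerate}

Thus every positive equation leads automatically to a grammar, in the sense of (2), and by (4) the atoms of this grammar cannot be removed in general.

We now indicate the ingredients. Derivation trees of catalytic equations appear in \cite{CS} and \cite{DS}. We cut their branches at ladder times, as in the Wiener--Hopf factorization \cite[Ch.~XII]{Fe} and in the grammars for lattice paths \cite{Du}. The walk read along a branch was also used by Contat and Curien \cite{CC} to determine the asymptotic exponent of positive equations. Cutting at ladder times does not by itself give a finite grammar, because the subtrees hanging from the branch have unbounded excess. The new step is to explore a tree while carrying \emph{two} sequences of ladder pieces, which absorb this excess.

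\section{Charged trees and mobiles}\label{sec:def}

This section contains the definitions. An integer $k\geq1$ is fixed throughout.

\titre{Charged trees.}
A \emph{model} is a finite set of \emph{rules}. Each rule $\nu$ has an \emph{arity} $r=r(\nu)\geq0$ and an integer \emph{charge} $n=n(\nu)\geq-k$. Distinct rules may have the same arity and charge. A \emph{tree} of the model is a rooted plane tree in which each node carries a rule whose arity is its number of children. The \emph{charge} of an object made of nodes is the sum of the charges of their rules. Its \emph{weight} is the product of the corresponding variables $x_\nu$. A tree is \emph{valid} if the subtree of descendants of every non-root node (this node included) has nonnegative charge.

Generating functions are power series in the $x_\nu$, and $u$ marks the charge. For a series $A$ we denote by $[A]_m$ the coefficient of $u^m$, and by $[A]_{\geq m}$, $[A]_{<m}$ the corresponding truncations. Let $F$ and $G$ count the valid trees of nonnegative and of negative charge respectively. Removing the root gives
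\begin{equation}\label{eq:FG}
F+G=Q(F),\qquad\text{where }\ Q(v)=\sum_\nu x_\nu\,u^{n(\nu)}v^{r(\nu)}.
\end{equation}
In particular $F$ is the unique solution of $F=[Q(F)]_{\geq0}$. Since $\Delta^iF=[u^{-i}F]_{\geq0}$, Equation \eqref{eq:tuttetype} is of this form, with one rule per monomial. The general equation \eqref{eq:cat} is reduced to this form in Sections~\ref{sec:all} and~\ref{sec:alg}.

\begin{Def}
A model is \emph{admissible} if every rule of arity $r\geq2$ has charge
$$n\geq(r-2)(k-1)-1.$$
It is \emph{strictly admissible} if these inequalities are strict.
\end{Def}

For $k=1$ every model is admissible. For any $k$, the model of \eqref{eq:tuttetype} is strictly admissible. We will use admissibility in the form
\begin{equation}\label{eq:adm}
n-(s-1)(k-1)\geq-1\qquad\text{for }1\leq s\leq r-1.
\end{equation}

\titre{Mobiles.}
Consider an unrooted tree whose edges are oriented and have a \emph{flow} in $\{1,\ldots,k\}$. An edge is \emph{heavy} if its flow is at least $2$. Suppose that each vertex carries a rule, a linear order on its outgoing edges, and a linear order on its ingoing edges.

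\begin{Def}\label{def:mobile}
Such a tree is a \emph{mobile} if, at each vertex whose rule has arity $r$ and charge $n$:
\begin{enumerate}
\item[(i)] there are $r$ outgoing edges;
\item[(ii)] the total ingoing flow minus the total outgoing flow is $n+1-r$;
\item[(iii)] the flow of the $i$th heavy outgoing edge is at most the flow of the $i$th ingoing edge, for every $i$ such that both edges exist.
\end{enumerate}
\end{Def}

A \emph{pattern} for the rule $\nu$ is a pair of lists of flows, outgoing and ingoing, which satisfies (i)--(iii). Each rule has finitely many patterns.

For example, take $k=2$, leaves of charge $1$, binary nodes of charge $0$, and unary nodes of charge $-2$. The patterns, written (outgoing$\,;\,$ingoing), are $(\,;2)$ and $(\,;1,1)$ for a leaf, and $(2;\,)$ for a unary node. For a binary node they are $(1,1;1)$, $(1,2;2)$ and $(2,1;2)$. There are four mobiles with seven vertices, and four valid trees of charge $-1$ with seven nodes.

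\titre{Classes and grammars.}
The symbol $\simeq$ denotes a bijection which preserves weights, and hence charges. We write $+$ for disjoint union and juxtaposition for Cartesian product. The letter $\nu$ also stands for a single node with rule $\nu$. Brackets select objects according to their charge, as they do for series.

A \emph{grammar} is a finite well-founded system of equations expressing each of its classes as a finite union of products of nodes and classes of the system. A class is \emph{context-free} if it is in weight-preserving bijection with a class specified by a grammar. It is \emph{context-free over} some given classes if the objects of these classes may also be used as atoms in the products.

A series in $t$ without constant term is \emph{$\NN$-algebraic} if it is a component of the power series solution, vanishing at $t=0$, of a system $y_i=P_i(t,y_1,\ldots,y_m)$. Here the $P_i$ have coefficients in $\NN$, and $P_i(0,y)$ has no constant or linear term. The series counting the nonempty objects of a context-free class by number of nodes is $\NN$-algebraic \cite{BM}.

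\section{Master bijection between charged trees and mobiles}\label{sec:master}

In this section we establish the following result.

\begin{theo}\label{thm:master}
Consider an admissible model and one of its rules $\nu$. There is a weight-preserving bijection between valid trees of charge $-1$ with a marked node of rule $\nu$, and mobiles with a marked vertex of rule $\nu$.

Consequently, there are as many valid trees of charge $-1$ as mobiles, for any prescribed number of occurrences of each rule.
\end{theo}

The second statement follows from the first because a mobile has no symmetry. Indeed, an automorphism of an oriented tree fixes a vertex, and the linear orders then force it to be trivial.

\subsection{Descents and absorption}\label{sec:descents}
Admissibility is not needed in this subsection. Let $\mF$ be the class of valid trees of nonnegative charge.

A \emph{step} is a node of arity $r\geq1$ with one distinguished child position left empty, and with trees of $\mF$ in the other $r-1$ positions. The class of steps is $\mJ=Q'(\mF)$. A \emph{descent} is a sequence of steps of negative charge whose proper prefixes have nonnegative charge. Its charge lies in $\{-1,\ldots,-k\}$. Let $\mD$ be the class of descents, and let $\mD_j=[\mD]_{-j}$. Let $\mW$ be the class of sequences of descents, and let $\mW^+$ consist of the nonempty ones.

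By concatenation, $\mW$ is identified with the class of sequences of steps whose charge is less than the charge of each proper prefix, the empty prefix included. Removing the first step therefore gives
\begin{equation}\label{eq:W}
\mW^+\simeq[\mJ\mW]_{<0}.
\end{equation}
We also define
$$\mC_m=[\mF\mW]_m\quad(m\geq0),\qquad \mY=[\mF\mW]_{\geq1},\qquad \mH=\mC_0+[\mY\mD]_{<0}.$$
The objects of $\mH$ have charge between $1-k$ and $0$. They are built from the classes $\mC_0,\ldots,\mC_{k-1}$ and $\mD_1,\ldots,\mD_k$ only.

\begin{lem}[Absorption]\label{lem:absorb}
For all $r\geq0$,
\begin{align}
\mF^r\mW&\simeq\mH^r\mW+\sum_{s=1}^r\mH^{s-1}\mY\mF^{r-s},\label{eq:A1}\\
\mF^r\mW^2&\simeq\mH^r\mW^2+r\,\mH^{r-1}\mY\mW+\sum_{s=2}^r(s-1)\,\mH^{s-2}\mY^2\mF^{r-s}.\label{eq:A2}
\end{align}
\end{lem}

\begin{proof}
Take a tree $T\in\mF$ and a sequence of descents $\delta_1,\ldots,\delta_\ell$. If the total charge is positive, we have an object of $\mY$. Otherwise let $i\geq0$ be minimal such that $(T,\delta_1,\ldots,\delta_i)$ has nonpositive charge. If this charge is $0$, the tuple is in $\mC_0$. If it is negative, then $i\geq1$ and the tuple is in $[\mY\mD]_{<0}$. In both cases we say that $T$ \emph{absorbs} $\delta_1,\ldots,\delta_i$, and we keep the other descents as a new sequence. Since the successive charges decrease strictly, this is a bijection $\mF\mW\simeq\mH\mW+\mY$.

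To get \eqref{eq:A1}, treat the $r$ trees from left to right, and stop as soon as an object of $\mY$ appears. To get \eqref{eq:A2}, continue at that point with the second sequence. The factors $r$ and $s-1$ record the position of the first object of $\mY$.
\end{proof}

\subsection{Three decompositions}
We now assume that the model is admissible, and we set
$$\mS=Q'(\mH)=\sum_\nu r\,\nu\,\mH^{r-1},\qquad \mR=\sum_\nu\sum_{s=2}^r(s-1)\,\nu\,\mH^{s-2}\mF^{r-s}.$$
Here and below, a term containing a negative power of $\mH$ is to be omitted.

\begin{lem}\label{lem:marked}
The class of valid trees of charge $-1$ with a marked node of rule $\nu$ is in bijection with $[\nu\,\mH^r\mW+\nu\,\mH^{r-1}\mY]_{-1}$.
\end{lem}

\begin{proof}
The marked node and its subtrees form an object of $\nu\mF^r$. Its proper ancestors, read toward the root, form a sequence of steps. Given that the total charge is $-1$, the tree is valid if and only if this sequence is in $\mW$. We obtain the class $[\nu\mF^r\mW]_{-1}$, to which we apply \eqref{eq:A1}. By \eqref{eq:adm}, the terms with $s<r$ have nonnegative charge, so they do not occur.
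\end{proof}

\begin{lem}\label{lem:D}
We have $\mW^+\simeq[\mS\mW]_{<0}$ and $\mD\simeq\bigl[\,\mS+[\mS\mW]_{\geq0}\,\mD\,\bigr]_{<0}$.
\end{lem}

\begin{proof}
Apply \eqref{eq:A1} to the $r-1$ trees of the step in an object of $[\mJ\mW]_{<0}$. By \eqref{eq:adm}, all the terms containing $\mY$ have nonnegative charge. Hence $[\mJ\mW]_{<0}\simeq[\mS\mW]_{<0}$, and \eqref{eq:W} gives the first bijection.

Call an object of $[\mJ\mW]_{<0}$ or of $[\mS\mW]_{<0}$ \emph{minimal} if its sequence of descents is empty, or if deleting the last descent makes its charge nonnegative. Under \eqref{eq:W}, descents correspond to the minimal objects of $[\mJ\mW]_{<0}$. The minimal objects of $[\mS\mW]_{<0}$ form the right-hand side of the second bijection. It remains to see that an object is minimal if and only if its image is.

This is clear if there is no descent, or if the last descent is not absorbed. Otherwise the image has an empty sequence, so it is minimal. Say that the last descent is absorbed by the $s$th tree, with $s\leq r-1$. Just before that, the $s$th tree and the descents it had absorbed had charge at least $1$. So the original object without its last descent has charge at least $n-(s-1)(k-1)+1\geq0$. It is therefore minimal too.
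\end{proof}

\begin{lem}\label{lem:C}
For all $m\geq0$,
$$\mC_m\simeq\bigl[\,Q(\mH)\mW^2+\mY\,[\mS\mW]_{\geq0}+\mY^2\mR\,\bigr]_m.$$
The factors from $\mY$ in the last two terms have charge at most $m$. The factors from $\mF$ in $\mR$ have charge at most $m-k$, and at most $m-k-1$ if the model is strictly admissible. In particular there is no factor from $\mF$ when $m<k$.
\end{lem}

\begin{proof}
Let $\mathcal B$ be the right-hand side, and let $\mZ=[\mY\mW^+]_m$. We decompose $[\mF\mW^2]_m$ in two ways. According to whether the second sequence is empty or not,
$$[\mF\mW^2]_m=\mC_m+\mZ.$$
On the other hand, since $m\geq0$, removing the root of the tree gives $[\mF\mW^2]_m\simeq[Q(\mF)\mW^2]_m$. By \eqref{eq:A2} this class is in bijection with
$$\bigl[\,Q(\mH)\mW^2+\mY\mS\mW+\mY^2\mR\,\bigr]_m.$$
We split the middle term according to the sign of the charge of its factor $\mS\mW$. By Lemma~\ref{lem:D}, the negative part is in bijection with $\mZ$. We have thus defined a bijection
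$$\theta:\ \mC_m+\mZ\longrightarrow\mathcal B+\mZ.$$
Given an object of $\mC_m$, we apply $\theta$ repeatedly until the result is in $\mathcal B$. There are finitely many objects of each weight, so this is a bijection from $\mC_m$ to $\mathcal B$. This is the classical cancellation argument; see \cite{GM}. Here each application of $\theta$ that lands in $\mZ$ replaces the current tree by one of the subtrees of its root. The iteration thus follows a single branch of the initial tree.

For the last assertions, note that the objects of $\mR$ have charge at least $-1$. This bounds the charges of the factors from $\mY$. A term of $\mR$ with a factor from $\mF$ has $s\leq r-1$. The other factors of the corresponding term of $\mY^2\mR$ then have total charge at least $n-(s-2)(k-1)+2$. By \eqref{eq:adm} this is at least $k$, and it is at least $k+1$ in the strictly admissible case.
\end{proof}

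\subsection{Assembling the mobile}\label{sec:assemble}
We now introduce the polynomial which governs these decompositions. Let $c_0,\ldots,c_{k-1}$ and $d_1,\ldots,d_k$ be indeterminates, and set
$$c=\sum_{i=0}^{k-1}c_iu^i,\qquad d=\sum_{j=1}^kd_ju^{-j},\qquad w=\frac1{1-d},\qquad p=[(1-d)c]_{\geq0},$$
where $w$ is expanded in powers of $1/u$. For any rule $\nu$, admissible or not, define
\begin{equation}\label{eq:Phi}
\Phi_\nu=[u^np^rw]_{-1}.
\end{equation}
This is a polynomial in the $c_i$ and $d_j$ with integer coefficients. The counterparts of $\mY$ and $\mH$ are $y=c-c_0$ and $h=c_0+[yd]_{<0}$. The following lemma is proved in Section~\ref{sec:local}.

\begin{lem}\label{lem:local}
Let $\nu$ be a rule of an admissible model, and let $\sigma=ru^nh^{r-1}$. Then $\Phi_\nu$ counts the patterns for $\nu$, where $c_{j-1}$ marks the outgoing edges of flow $j$ and $d_j$ marks the ingoing edges of flow $j$. Moreover, for $1\leq j\leq k$,
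\begin{align*}
\Phi_\nu&=\bigl[u^nh^rw+u^nh^{r-1}y\bigr]_{-1},\\
\partial\Phi_\nu/\partial c_{j-1}&=\bigl[\sigma+[\sigma w]_{\geq0}\,d\bigr]_{-j},\\
\partial\Phi_\nu/\partial d_j&=\bigl[u^nh^rw^2+y\,[\sigma w]_{\geq0}+(r-1)u^nh^{r-2}y^2\bigr]_{j-1},
\end{align*}
where terms with a negative power of $h$ are omitted.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:master} assuming Lemma~\ref{lem:local}]
Call \emph{basic} the $2k$ classes $\mD_j$ and $\mC_{j-1}$, for $1\leq j\leq k$. Lemmas~\ref{lem:D} and~\ref{lem:C} decompose an object of a basic class into one node and a list of objects of basic classes. The same holds for marked trees by Lemma~\ref{lem:marked}. Indeed, the factor from $\mY$ in that lemma has charge at most $k-1$, because $n-(r-1)(k-1)\geq-k$.

Call \emph{shape} of such a decomposition the data that remain when each listed object is replaced by the name of its class. Mark $\mC_i$ by $c_i$ and $\mD_j$ by $d_j$. The shapes whose node has rule $\nu$ are then counted by the three right-hand sides in Lemma~\ref{lem:local}. We can therefore match, monomial by monomial:
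\begin{itemize}
\item the shapes for marked trees with the patterns;
\item the shapes for $\mD_j$ with the patterns having a distinguished outgoing edge of flow $j$;
\item the shapes for $\mC_{j-1}$ with the patterns having a distinguished ingoing edge of flow $j$.
\end{itemize}
These sets are finite, and we fix the matchings once and for all, say lexicographically. In each matched pair, we associate in order the listed objects of $\mD_j$ with the undistinguished ingoing edges of flow $j$. We associate likewise the objects of $\mC_{j-1}$ with the undistinguished outgoing edges of flow $j$.

A \emph{planted mobile} is a mobile with one dangling half-edge, which counts as an edge in Definition~\ref{def:mobile}. By induction on the number of nodes, $\mD_j$ is in bijection with the planted mobiles whose half-edge is outgoing of flow $j$. Simultaneously, $\mC_{j-1}$ is in bijection with those whose half-edge is ingoing of flow $j$. Indeed, on both sides an object is a rule, a shape or matching pattern, and a list of smaller objects of the corresponding kinds. The same argument applied at the marked node gives the theorem.
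\end{proof}

\section{Bijections for catalytic equations}\label{sec:equations}

In this section we specialize the master construction, first to strictly admissible models and then to all positive equations.

\subsection{Trees of nonnegative charge}
Let $\mF_m=[\mF]_m$. Let $\mF_m^\nu$ be the class of trees of $\mF_m$ with a marked node of rule $\nu$.

\begin{theo}\label{thm:nonneg}
In a strictly admissible model, $\mF^\nu_m$ is context-free over the classes $\mF_0,\ldots,\mF_{m-1}$. In particular $\mF_0^\nu$ is context-free. If all arities are at most $2$ and $\nu$ has arity at most $1$, then $\mF_m^\nu$ is context-free for every $m$.
\end{theo}

\begin{proof}
Let $\mM$ be the class of sequences of steps all of whose prefixes have nonnegative charge. Read the steps from the marked node toward the root, and cut after the shortest prefix of minimal charge. Similarly, cut a nonempty sequence of $\mM$ after the shortest prefix whose charge is minimal among nonempty prefixes. This gives
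\begin{equation}\label{eq:pointed}
\mF_m^\nu\simeq\bigl[\,[\nu\mF^r\mW]_{\geq0}\,\mM\,\bigr]_m,\qquad \mM\simeq1+[\mJ\mW]_{\geq0}\,\mM.
\end{equation}
Only the parts of $\nu\mF^r\mW$, $\mJ\mW$ and $\mM$ of charge between $0$ and $m$ are involved.

Apply \eqref{eq:A1} to the first two of these classes. A factor from $\mY$ has charge at most $m+k$. By strict admissibility, a factor from $\mF$ has charge at most $m-1$. Lemmas~\ref{lem:D} and~\ref{lem:C} give equations for $\mD_1,\ldots,\mD_k$ and $\mC_0,\ldots,\mC_{m+k}$, in which the factors from $\mF$ again have charge at most $m-1$. The system is now closed. It is well-founded because each recursive term contains a node.

Under the last hypothesis of the theorem, \eqref{eq:A1} is only applied to at most one tree, and $\mR$ has no factor from $\mF$. So no factor from $\mF$ appears at all.
\end{proof}

For instance, let $M$ count rooted planar maps whose inner faces have bounded degree. Give a weight $t$ to each vertex and $q_\ell$ to each inner face of degree $\ell$, and let $u$ mark the degree of the root-face. Tutte's equation reads $M=t+u^2M^2+u\sum_\ell q_\ell\Delta^{\ell-1}M$. For $F=\Delta M$ it becomes
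$$F=u(t+uF)^2+q_1(t+uF)+\sum_{\ell\geq2}q_\ell\,\Delta^{\ell-2}F,$$
which has the form \eqref{eq:tuttetype}. Theorem~\ref{thm:nonneg} thus gives a grammar for maps with a given root-face degree and a marked inner face. Tree encodings of maps with prescribed face degrees are classical \cite{BDG}. The point here is that the trees are obtained from the equation, with no use of distances or orientations.

\subsection{Arbitrary positive equations}\label{sec:all}
Consider a positive equation \eqref{eq:cat}, written as
$$F=\sum_\mu x_\mu\,u^{n}\,\Delta^{i_1}F\cdots\Delta^{i_r}F,$$
where $n\geq0$, $r\geq0$ and $i_1,\ldots,i_r\in\{0,\ldots,k\}$ depend on $\mu$. A \emph{derivation tree} is a root labelled by some $\mu$, together with $r$ derivation trees whose excesses satisfy $e_s\geq i_s$. Its \emph{excess} is $n+\sum_s(e_s-i_s)$. The coefficient $[F]_e$ counts the class $\mathcal T_e$ of derivation trees of excess $e$.

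\begin{theo}\label{thm:all}
For every positive equation of order $k$ and every $e<3k$, the class of trees of $\mathcal T_e$ with a marked node is context-free over $\mathcal T_0,\ldots,\mathcal T_{3k-1}$.
\end{theo}

\begin{proof}
Call a derivation tree \emph{low} if its excess is less than $2k$, and \emph{high} otherwise. We describe high trees by a model. A rule consists of a label $\mu$, the set $I$ of positions of the high subtrees, and the excesses $e_s\in\{i_s,\ldots,2k-1\}$ of the other subtrees. Its arity is $|I|$ and its charge is
$$n+\sum_{s\notin I}(e_s-i_s)+\sum_{s\in I}(2k-i_s)-2k\ \geq\ (|I|-2)\,k.$$
We discard the rules of arity $0$ and negative charge. The remaining rules form a strictly admissible model. High trees of excess $2k+m$ are exactly the trees of $\mF_m$ in which each node carries low trees of the excesses prescribed by its rule.

Consider a marked high tree of excess $2k+m$, with $m<k$. The mark is on a node of the model, or in one of the low trees carried by such a node. We mark that node and apply Theorem~\ref{thm:nonneg}. The node appears as an explicit factor in \eqref{eq:pointed}, so we can replace one of its low trees by a marked low tree when needed. The atoms are low trees and high trees of excess less than $3k$.

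Consider now a marked low tree. The subtrees of its root have excess less than $3k$. The mark is on the root or in one of these subtrees, and we treat the unmarked subtrees as atoms. This closes the system.
\end{proof}

\section{Counting results}\label{sec:counting}

In this section we solve an arbitrary model, and then give an example with a product formula.

\subsection{Solving an arbitrary model}
The model is no longer assumed to be admissible. Let $\Phi=\sum_\nu x_\nu\Phi_\nu$, with $\Phi_\nu$ defined by \eqref{eq:Phi}. The next lemma is proved in Section~\ref{sec:local}.

\begin{lem}\label{lem:gradient}
For any rule $\nu$, let $Z_\nu=[ru^np^{r-1}w]_{<0}$. Then, for $1\leq j\leq k$,
$$\frac{\partial\Phi_\nu}{\partial c_{j-1}}=\bigl[(1-d)Z_\nu\bigr]_{-j},\qquad\frac{\partial\Phi_\nu}{\partial d_j}=\bigl[u^np^rw^2-Z_\nu\,c\bigr]_{j-1}.$$
\end{lem}

\begin{theo}[Counting valid trees]\label{thm:critical}
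For any model, the generating functions of the classes $\mD_j$ and $\mC_{j-1}$ form the unique power series solution of
\begin{equation}\label{eq:system}
d_j=\frac{\partial\Phi}{\partial c_{j-1}},\qquad c_{j-1}=\frac{\partial\Phi}{\partial d_j}\qquad(1\leq j\leq k).
\end{equation}
At this solution,
$$[G]_{-1}=\Phi-\sum_{j=1}^kc_{j-1}d_j,$$
and more generally
\begin{equation}\label{eq:G}
G=(1-d)^2\bigl[(Q(p)-p)\,w^2\bigr]_{<0},\qquad\frac{\partial G}{\partial x_\nu}=(1-d)\,[u^np^rw]_{<0}.
\end{equation}
\end{theo}

\begin{proof}
The solution is unique because each term of $\Phi$ has a factor $x_\nu$. Let $d_j$ and $c_i$ now stand for the generating functions of $\mD_j$ and $\mC_i$. Write $J=Q'(F)$ and $\tau=[Fw]_{\geq k}$. By \eqref{eq:W} we have $[Jw]_{<0}=w-1$, that is,
\begin{equation}\label{eq:WH}
(1-J)\,w=1-[Jw]_{\geq0}.
\end{equation}
Since $[Fw]_{\geq0}=c+\tau$, we also have
$$F=[(1-d)(c+\tau)]_{\geq0}=p+(1-d)\tau.$$
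Recall that all charges are at least $-k$. For all $\nu$ and $i\geq0$, the series $u^n(F^i-p^i)w$ thus has no negative power of $u$. In particular $\sum_\nu x_\nu Z_\nu=[Jw]_{<0}=w-1$. As $(1-d)(w-1)=d$, Lemma~\ref{lem:gradient} gives the first half of \eqref{eq:system}.

Taylor's formula gives $Q(p)=Q(F)-J(F-p)+L\,(F-p)^2$, where $L$ has no power of $u$ below $-k$. By \eqref{eq:FG},
$$(Q(p)-p)\,w^2=Gw^2+(1-J)\,w\,\tau+L\tau^2.$$
By \eqref{eq:WH}, the last two terms have no power of $u$ below $k$. Taking the negative part gives the formula for $G$. For $0\leq i<k$ we get $[Q(p)w^2]_i=[pw^2]_i=[cw]_i$, because $[pw]_{\geq0}=c$. Hence, by Lemma~\ref{lem:gradient},
$$\partial\Phi/\partial d_{i+1}=[cw-(w-1)c]_i=c_i,$$
which is the second half of \eqref{eq:system}.

Differentiating \eqref{eq:FG} and multiplying by $w$ gives
$$w\,\frac{\partial G}{\partial x_\nu}=u^nF^rw-(1-J)\,w\,\frac{\partial F}{\partial x_\nu}.$$
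Taking the negative part yields the second formula in \eqref{eq:G}. In particular $\partial[G]_{-1}/\partial x_\nu=\Phi_\nu$. By \eqref{eq:system}, the series $\Phi-\sum_jc_{j-1}d_j$ has the same derivatives. Both series vanish at the origin, so they are equal.
\end{proof}

\begin{remark}\normalfont
Take $k=1$. Solving \eqref{eq:cat} for $F$ gives $F=V(\Delta F,u)$ for some series $V$. Then $\Delta F$ solves the model $Q(v)=V(v,u)/u$, and $F(0)=[G]_{-1}$. This model may have infinitely many rules, which does not affect Theorems~\ref{thm:master} and~\ref{thm:critical}. We find $\Phi=V(c_0,d_1)$ and $F(0)=V(c_0,d_1)-c_0d_1$. This is the parametrization of \cite{Sc23,DS}.
\end{remark}

\subsection{Algebraicity}\label{sec:alg}
Consider \eqref{eq:cat} with the coefficients of $P$ in $t\,\mathbb K[t]$, for any field $\mathbb K$. Let $f_j=[F]_j$ and $E=\Delta^kF$. Substitute $\Delta^iF=\sum_{j=i}^{k-1}f_ju^{j-i}+u^{k-i}E$ in the equation, and divide by $u^k$. We get
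$$E+\sum_{j=0}^{k-1}f_ju^{j-k}=Q(E),$$
where $Q$ has no power of $u$ below $-k$ and has coefficients in $t\,\mathbb K[t,f_0,\ldots,f_{k-1}]$. This is a specialization of \eqref{eq:FG}, and the identities of Theorem~\ref{thm:critical} have integer coefficients.

Hence \eqref{eq:system} and the first formula in \eqref{eq:G} express the $3k$ series $c_i$, $d_j$, $f_j$ as polynomials in $t$ and themselves. At $t=0$ these polynomials have no constant or linear term. The Jacobian of the system is therefore nonzero, so the $3k$ series are algebraic over $\mathbb K(t)$. It follows that $E$ and $F$ are algebraic over $\mathbb K(t,u)$. We recover the theorem of \cite{BMJ}, without Puiseux series and without deforming the equation.

\subsection{An exact formula}
Consider the model with leaves of charge $1$, binary nodes of charge $0$, and unary nodes of charge $-k$. Its equation is $F=au+F^2+b\,\Delta^kF$.

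\begin{prop}[Counting unary-binary trees]
Let $\beta=\binom{2k-2}{k-1}$ and $N=(k+\frac12)m-\frac12$. The number of valid trees of charge $0$ with $m\geq1$ unary nodes is
$$\frac{8^{m-1}\beta^m}{m\,N}\binom{N}{m-1}.$$
\end{prop}

For $k=1$ these are the numbers $1,4,32,336,\ldots$, which also count rooted planar cubic maps. For $k=2$ the sequence starts with $1,16,512$.

\begin{proof}
Let $C=[Fw]_{\geq0}$. Lemma~\ref{lem:C} gives
$$C=au+2ad_1+c_0^2+2c_0(C-c_0)+(C-c_0)^2=au+2ad_1+C^2.$$
Hence $(1-2C)^2=1/X-4au$, where $X=1/(1-8ad_1)$. Here $J=2F+bu^{-k}$, so \eqref{eq:WH} reads $1-d=(1-J)/(1-2C)$. Therefore
$$d_1=b\,\bigl[(1-2C)^{-1}\bigr]_{k-1}=\beta\,b\,a^{k-1}X^{k-1/2}.$$
With $z=a^kb$, this gives $X=1+8\beta zX^{k+1/2}$. By \eqref{eq:pointed}, the trees of charge $0$ with a marked unary node are counted by
$$\frac{b\,[C]_k}{1-2c_0}=\frac\beta k\,zX^k.$$
The Lagrange inversion formula gives $[z^{m-1}]X^k=(8\beta)^{m-1}\frac kN\binom N{m-1}$, and it remains to divide by $m$.
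\end{proof}

\section{An equation of order two with no family of trees}\label{sec:no}

We now show that the atoms in Theorem~\ref{thm:all}, and the admissibility condition in Theorem~\ref{thm:master}, cannot simply be dropped.

\begin{theo}\label{thm:no}
Let $F$ be the solution of \eqref{eq:bad}, and let $\sum_\ell a_\ell t^\ell$ be either $[F]_0$ or $[F]_1$. There are no real numbers $(\alpha,\gamma)\neq(0,0)$ such that $\sum_\ell(\alpha\ell+\gamma)\,a_\ell t^\ell$ is $\NN$-algebraic.
\end{theo}

For $\alpha\neq0$ this series has a square-root singularity, so the restriction on exponents from \cite{BD} does not exclude it. We follow instead its real branch beyond the singularity.

\begin{proof}
\emph{Parametrization.} The series $\Delta^2F$ solves the model with $k=2$, leaves of charges $1$ and $3$, and binary nodes of charge $-2$. The series $[F]_0$ and $[F]_1$ count its valid trees of charge $-2$ and $-1$. Such a tree with $j$ leaves of charge $3$ has $4j+7$ nodes in the first case and $4j+5$ in the second. We therefore give weight $z=t^4$ to the leaves of charge $3$, and weight $1$ to the other nodes. Then
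$$\Phi=(d_1^2+d_2)+z\,(d_1^4+3d_1^2d_2+d_2^2)+(2c_0c_1-d_1c_1^2),$$
and \eqref{eq:system} reads
\begin{align*}
d_1&=2c_1,& c_0&=2d_1+z(4d_1^3+6d_1d_2)-c_1^2,\\
d_2&=2c_0-2d_1c_1,& c_1&=1+z(3d_1^2+2d_2).
\end{align*}
The series $\lambda=2d_2/d_1^2$ equals $1$ at $z=0$. Eliminating $c_0$ and $c_1$ gives
$$d_1=\frac{4(2-\lambda)}{1+\lambda^2},\qquad z=\frac{(1-\lambda)(1+\lambda^2)}{16(2-\lambda)^2},\qquad\frac{dz}{d\lambda}=\frac{\lambda(\lambda^2-6\lambda+3)}{16(2-\lambda)^3}.$$
As $\lambda$ decreases from $1$ to $\lambda_c=3-\sqrt6$, the value of $z$ increases from $0$ to a nondegenerate local maximum $z_c=0.0174\ldots$ At $\lambda=-1$ we have $z=1/36>z_c$.

Let $\varphi$ be $[G]_{-2}$ or $[G]_{-1}$. By \eqref{eq:G}, both $\varphi$ and $d\varphi/dz$ are rational in $\lambda$, with no pole in $[-1,1]$. Moreover $d\varphi/dz$ equals respectively
$$\tfrac12\,d_1^5\,\lambda(1+\lambda)\qquad\text{or}\qquad d_1^4\,\bigl(1+\tfrac32\lambda+\tfrac14\lambda^2\bigr).$$
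At $\lambda_c$, the logarithmic derivative of $d_1$ is less than $-3/2$, and that of each remaining factor is less than $3$. So $d\varphi/dz$ has a nonzero derivative in $\lambda$ at $\lambda_c$, whereas $d\varphi/d\lambda$ vanishes there.

The series of the theorem is $t^\varepsilon\psi(t^4)$, where $\varepsilon\in\{7,5\}$ and $\psi=4\alpha z\,d\varphi/dz+(\alpha\varepsilon+\gamma)\varphi$. By the above, $\psi$ has a branch point at $z_c$, whether or not $\alpha=0$. Its radius of convergence is thus at most $z_c$. Also $\psi\notin\CC(z)$. Since $\CC(\lambda)$ has prime degree $3$ over $\CC(z)$, we conclude that $\lambda\in\CC(z,\psi)$.

\smallskip
\emph{Nonnegative solutions.} Suppose that $y_1(t)=t^\varepsilon\psi(t^4)$ is the first component of the solution $y(t)$ of a system $y=P(t,y)$ with nonnegative coefficients. We may assume that no component is zero, and that $y_1$ depends, directly or not, on all the others. Let $t>0$, and let $\eta$ be a nonnegative vector such that $\eta=P(t,\eta)$. Three facts hold.
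\begin{enumerate}
\item[(a)] The series converge at $t$, and $0<y_i(t)\leq\eta_i$ for all $i$. In particular $t^4\leq z_c$.
\item[(b)] If $\eta_1=y_1(t)$, then $\eta=y(t)$.
\item[(c)] If $t$ stays away from $0$ and $\eta_1$ stays bounded, then $\eta$ stays bounded.
\end{enumerate}
Fact (a) follows by iterating $P(t,\cdot)$ from the zero vector. For (b) and (c), observe using (a) that if $P_i$ involves $y_j$, then a strict inequality $\eta_j>y_j(t)$ passes from $j$ to $i$, and so does unboundedness.

\smallskip
\emph{Following the real curve.} Consider the compact Riemann surface of the field $\CC(t,y)$. Its real points form disjoint circles. The series define a real point $O$ at which $t$ is a local coordinate. Follow the circle from $O$ in the direction $t>0$. Stop at the first point $O'$ where $t$ vanishes, or where $t$ or some $y_i$ has a pole.

On the open arc from $O$ to $O'$, the condition $y\geq0$ holds initially. It is a closed condition, and it is open by (a). So it holds on the whole arc, and there $0<t^4\leq z_c$.

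The function $\lambda$ belongs to the field and is real on the arc. It starts just below $1$, and it cannot take the values $\pm1$, at which $z$ is $0$ or $1/36$. Thus $\lambda$ stays in $(-1,1)$, and $y_1$ stays bounded. By (c) we must have $t=0$ at $O'$, and therefore $\lambda=1$ at $O'$.

Now $z$ is an invertible function of $\lambda$ near $\lambda=1$. Near the end of the arc, $y_1$ therefore coincides with the sum of its series at $t$. By (b) the same is true for every $y_i$. So the final part of the arc consists of the same points as its initial part. This is impossible for an arc of a circle.
\end{proof}

\section{Proof of the local identities}\label{sec:local}

It remains to prove Lemmas~\ref{lem:gradient} and~\ref{lem:local}. The $c_i$ and $d_j$ are again indeterminates.

\begin{proof}[Proof of Lemma~\ref{lem:gradient}]
Let $\partial$ be the derivative with respect to one of the indeterminates. We have $\partial w=w^2\,\partial d$ and $\partial p=[(1-d)\,\partial c-c\,\partial d]_{\geq0}$. Since $\partial p$ has no negative power of $u$,
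$$\partial\Phi_\nu=[Z_\nu\,\partial p]_{-1}+[u^np^rw^2\,\partial d]_{-1}.$$
A product of two negative powers of $u$ does not contribute to the coefficient of $u^{-1}$. We may therefore omit the truncation in $\partial p$, and we get
$$\partial\Phi_\nu=\bigl[(1-d)Z_\nu\,\partial c\bigr]_{-1}+\bigl[(u^np^rw^2-Z_\nu c)\,\partial d\bigr]_{-1}.$$
This gives both formulas.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
By definition $p=c_0+(1-d)y+[yd]_{<0}$, that is, $pw=hw+y$. Hence \eqref{eq:A1} and \eqref{eq:A2} hold as identities between series, with $p,h,y,w$ in place of $\mF,\mH,\mY,\mW$. The exponents of $u$ in $p$, $h$ and $y$ are at least $0$, $1-k$ and $1$ respectively. So the estimates on charges from Section~\ref{sec:master} apply unchanged.

Identity \eqref{eq:A1} and inequality \eqref{eq:adm} give the stated formula for $\Phi_\nu$. They also give $Z_\nu=[\sigma w]_{<0}$. Then
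$$(1-d)Z_\nu=\sigma-(1-d)[\sigma w]_{\geq0},$$
and Lemma~\ref{lem:gradient} gives the formula for $\partial\Phi_\nu/\partial c_{j-1}$.

After multiplication by $u^n$, the terms of \eqref{eq:A2} with $s<r$ have no power of $u$ below $k$. Thus, for $0\leq i<k$,
$$[u^np^rw^2]_i=\bigl[u^nh^rw^2+y\sigma w+(r-1)u^nh^{r-2}y^2\bigr]_i.$$
Subtracting $[Z_\nu c]_i=\bigl[y\,[\sigma w]_{<0}\bigr]_i$ gives the formula for $\partial\Phi_\nu/\partial d_{i+1}$.

We finally count patterns. Give weight $c_{j-1}u^{j-1}$ to an outgoing edge of flow $j$, weight $d_ju^{-j}$ to an ingoing edge of flow $j$, and weight $u^n$ to the vertex. Condition (ii) says that the total exponent of $u$ is $-1$. Scan the $r$ outgoing edges in order, and pair each heavy one with the first unused ingoing edge. An outgoing edge of flow $1$, or a pair satisfying (iii), is exactly a term of $h$.

If the scan is completed, the unused ingoing edges form an arbitrary sequence, and we get the term $u^nh^rw$. Otherwise it stops at the $s$th outgoing edge, which is heavy and finds no ingoing edge left. The total exponent of $u$ is then at least $n-(s-1)(k-1)+1$. By \eqref{eq:adm} this forces $s=r$, and we get the term $u^nh^{r-1}y$. So the patterns are counted by $\Phi_\nu$.
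\end{proof}

\section{Additional remarks}

We close with three questions that the present work leaves open.

\titre{A closure operation.} Theorem~\ref{thm:master} gives a bijection between marked objects, and only an equality of numbers between unmarked ones. For $k=1$, the rewiring of \cite{DS} needs no mark. It would be interesting to describe, for all $k$, a planar closure which turns an unmarked mobile into a valid tree.

\titre{The role of admissibility.} Theorem~\ref{thm:no} shows that the bound $n\geq-1$ for binary nodes cannot be lowered. We do not know whether the slope $k-1$ in the bound for larger arities is optimal.

\titre{Systems and girth constraints.} Our construction lets any subtree absorb any descent. This is why it is restricted to a single equation, and we have no analogue for systems. We also do not know whether the mobiles of \cite{BF1} for $d$-angulations of girth $d\geq5$ can be obtained from a positive catalytic equation in this way.

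\end{document}
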